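# The Quillen principle for stratified operads, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francis, Lurie and Hoang related the cotangent complex of an $E_n$-algebra to its Hochschild complex by a cofiber sequence, called the Quillen principle. We extend it to all operads of little cones, including framed discs, Swiss-cheese operads, discs with defects and operads modelled on singular polyhedra. The shift by $n$ is replaced by compactly supported stable cohomotopy. We also determine all one-coloured unital operads for which the original sequence holds. They are the operads with the integral homology operad of $E_n$ whose forgetful maps have trivial homological monodromy.

## 1. Introduction

### Known results

Let $A$ be a cofibrant $E_n$-space. Write $L_A$ for its cotangent complex and $L_{A^e}$ for its Hochschild complex, the cotangent complex of $A$ as a module over itself. Let $\eta_A\colon \mathrm{Free}_A(*)\to A$ be the module map given by the unit. Hoang [H2, §§1.3.3, 6.3] proved that there is a cofiber sequence
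$$\Sigma^\infty_+(\eta_A)\longrightarrow L_{A^e}\longrightarrow L_A[n].\tag{1}$$
He deduced it from a sequence for the operad $E_n$ itself [H1].

In stable categories, (1) is due to Francis [Fra, Theorem 2.26] and Lurie [HA, Theorem 7.3.5.1], following Quillen for $n=1$ and a conjecture of Kontsevich. Harpaz and Hoang [HH] recently proved the operad-level sequence for the dg operad $E_n$. There are also analogues for Lie and shifted Poisson algebras in characteristic zero; see [H1, §1.2.3] and [MS].

Among operads in spaces, these results concern only $E_n$. I know of no earlier version for stratified operads, and of no converse. This paper proves both.

### New results

An *operad* is a fibrant, $\Sigma$-cofibrant, coloured simplicial operad. Topological operads are replaced by their singular complexes. An operad $P$ is *unital* if its spaces of nullary operations are contractible. It is *reduced* if it also has one colour and $P(1)\simeq *$. We write $P_1$ for the $\infty$-category of unary operations, and $D(Y)$ for the Spanier–Whitehead dual of a pointed space $Y$.

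Take a set of colours $c$ and finite, possibly empty, CW complexes $\Lambda_c$. Let $\bar X_c$ be the closed cone on $\Lambda_c$, with vertex $0$. Let $X_c=\bar X_c\setminus \Lambda_c$ be the open cone and $X_c^+$ its one-point compactification. For $0<t\le1$, let $r_t\colon\bar X_c\to\bar X_c$ be the dilation.

**Definition.** Suppose given sets $\mathcal E(d,c)$ of continuous injections $\bar X_d\to\bar X_c$, each sending $X_d$ onto an open subset of $X_c$. Give them the compact-open topology, and assume:

* **(C1)** They contain the dilations and are closed under composition.
* **(C2)** If $e\in\mathcal E(d,c)$, $f\in\mathcal E(d',c)$ and $f(\bar X_{d'})\subset e(X_d)$, then $e^{-1}f\in\mathcal E(d',d)$.
* **(C3)** Every point of $X_c$ is $e(0)$ for some $d$ and some $e\in\mathcal E(d,c)$.

In the associated *cone operad*, $P(c_1,\dots,c_k;c)\subset\prod_i\mathcal E(c_i,c)$ is the space of tuples with pairwise disjoint images.

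This definition is modelled on the stratified discs of [AFT], but it requires no smoothness and no isotopy extension theorem. Collapse maps make
$$\omega(c)=D(X_c^+)$$
a functor $P_1\to\mathrm{Sp}$. For $E_n$ it is the constant functor $\mathbb S^{-n}$.

The remaining notation is defined in §2. Briefly, $\mathcal F_P[-1]$ is the cotangent complex of $P$, viewed as a functor on the twisted arrow category $\mathrm{Tw}(P)$. The functor $\eta$ includes the nullary operations, and $\pi$ takes the output colour. The objects $U_A(\omega)$ and $A\otimes\omega$ are the first two terms of (1), twisted by $\omega$.

**Theorem A.** *For every cone operad $P$ there is a cofiber sequence*
$$\eta_!\omega\longrightarrow\pi^*\omega\longrightarrow\mathcal F_P$$
*in $\mathrm{Fun}(\mathrm{Tw}(P),\mathrm{Sp})$. Consequently, for every cofibrant $P$-algebra $A$ there is a cofiber sequence*
$$U_A(\omega)\longrightarrow A\otimes\omega\longrightarrow L_A.\tag{2}$$
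*Both statements remain true after adding an arbitrary tangential structure to $P$.*

For $E_n$, the $n$-fold suspension of (2) is (1). Further cases are made explicit in §4.

For the converse, let $P$ be any one-coloured unital operad, and choose $\mu_0\in P(0)$. Let $\partial\colon P(k+1)\to P(k)$ insert $\mu_0$ in the first input, and let $C_\mu$ be its homotopy fiber at $\mu$. Put
$$K=\mathrm{cofib}\big(\Sigma^\infty_+\mathrm{Map}_{\mathrm{Tw}(P)}(\mu_0,-)\to\mathbb S\big),\qquad K_A=\mathrm{cofib}\big(\Sigma^\infty_+(\eta_A)\to L_{A^e}\big).$$
Thus (1) says that $K_A\simeq \mathbb S^n\otimes L_A$.

**Theorem B.** *Let $P$ be a one-coloured unital operad. Let $T\neq0$ be a spectrum whose integral homology is finitely generated in each degree. The following are equivalent.*

* *(a) $K\simeq T\otimes\mathcal F_P$.*
* *(b) $K_A\simeq T\otimes L_A$ for every cofibrant $P$-space $A$.*
* *(c) $K_A\simeq T\otimes L_A$ for the free $P$-space on one point.*
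* *(d) For some $n\ge0$, we have $T\simeq\mathbb S^n$ and $H_*(P;\mathbb Z)\cong H_*(E_n;\mathbb Z)$ as graded operads, and $\pi_1(P(k),\mu)$ acts trivially on $\tilde H_*(C_\mu;\mathbb Z)$ for all $k$ and $\mu$.*

No naturality is assumed in (b) or (c). If the components of $P$ are simply connected, the theorem says that (1) holds for all $P$-spaces if and only if $P$ has the homology operad of $E_n$.

## 2. Preliminaries

### 2.1 Results used from [H1, H2]

Write $\langle k\rangle=\{0,\dots,k\}$, pointed at $0$, and $\mathbf c=(c_1,\dots,c_k)$. Infinitesimal $P$-bimodules are simplicial functors on a category $\mathbf{Ib}$ with objects $(\mathbf c;c)$. A morphism $\alpha\colon(\mathbf c;c)\to(d_1,\dots,d_l;d)$ consists of a pointed map $f\colon\langle l\rangle\to\langle k\rangle$ and operations
$$\alpha_0\in P(c,(d_j)_{f(j)=0};d),\qquad \alpha_i\in P((d_j)_{f(j)=i};c_i)\quad(1\le i\le k).$$
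Composition makes $P$ a functor on $\mathbf{Ib}$, and $\mathrm{Tw}(P)$ is its $\infty$-category of elements. We use the following facts from [H2, §§3–6].

**(T1)** Taking homotopy fibers identifies infinitesimal bimodules over $P$ with functors from $\mathrm{Tw}(P)$ to spaces. For $\mu\in P(\mathbf c;c)$ and $\nu\in P(\mathbf d;d)$, the space $\mathrm{Map}(\mu,\nu)$ is the homotopy fiber at $\nu$ of
$$\mathbf{Ib}((\mathbf c;c),(\mathbf d;d))\to P(\mathbf d;d),\qquad\alpha\mapsto\alpha\mu.$$

**(T2)** The tangent categories at $P$ of operads, of bimodules and of infinitesimal bimodules are all equivalent to $\mathrm{Fun}(\mathrm{Tw}(P),\mathrm{Sp})$. Let $\mathcal F_P$ be the pullback of $\langle k\rangle\mapsto D\langle k\rangle=\mathbb S^{\oplus k}$ along the arity functor $\mathrm{Tw}(P)\to\mathrm{Fin}_*^{\mathrm{op}}$. The three cotangent complexes of $P$ are $\mathcal F_P[-1]$, $\mathcal F_P$ and the constant functor $\mathbb S$, respectively.

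**(T3)** For a cofibrant algebra $A$, the forgetful functor identifies the tangent categories at $A$ of $P$-algebras and of $A$-modules [HNP]. Call this category $\mathcal T_A$. Stabilizing $-\circ_PA$ gives a colimit-preserving functor
$$\Phi_A\colon\mathrm{Fun}(\mathrm{Tw}(P),\mathrm{Sp})\to\mathcal T_A,\qquad \Phi_A\mathcal F_P\simeq L_A,\quad\Phi_A\mathbb S\simeq L_{A^e}.$$
For a nullary operation $0_c$ of colour $c$, it sends $\Sigma^\infty_+\mathrm{Map}(0_c,-)$ to
$$U_c:=\Sigma^\infty_+(\mathrm{Free}_A(1_c)\to A).$$

In Theorem A, algebras may be taken in simplicial sets. More generally, they may be taken in any base category that is sufficient in the sense of [H1, §3] and receives a symmetric monoidal left Quillen functor from simplicial sets. As in [H2, §6.3], one applies that functor before $-\circ_PA$, and (T3) is unchanged.

### 2.2 Dualizing functors

Let $P$ be unital. By (T1), the nullary operations give a fully faithful functor $\eta\colon P_1\to\mathrm{Tw}(P)$.

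If $\mu$ has output $c$, inserting nullary operations in all its inputs gives a morphism $\mu\to0_c$. By (T1), it induces equivalences $P(c;d)\simeq\mathrm{Map}(\mu,0_d)$. Hence $\eta$ has a left adjoint $\pi$, with $\pi(\mu)=c$. A functor $G$ that inverts the morphisms $\mu\to 0_c$ is equivalent to $\pi^*\eta^*G$.

For $\omega\colon P_1\to\mathrm{Sp}$, the equivalence $\omega\simeq\eta^*\pi^*\omega$ gives a canonical map $\eta_!\omega\to\pi^*\omega$ from the left Kan extension. Call $\omega$ *dualizing* if its cofiber is equivalent to $\mathcal F_P$. Define
$$U_A(\omega)=\Phi_A\eta_!\omega,\qquad A\otimes\omega=\Phi_A\pi^*\omega.$$

Both constructions preserve colimits in $\omega$. The first sends $\Sigma^\infty_+P_1(c,-)$ to $U_c$, and the second sends $\mathbb S$ to $L_{A^e}$.

To explain the notation, suppose that each space of nullary operations is a point, as for cone operads. For a simplicial functor $Y$ on $P_1$, the functor $\pi^*Y$ corresponds to the infinitesimal bimodule $P(\mathbf c;c)\times Y(c)$. Applying $-\circ_PA$ gives the module $c\mapsto A(c)\otimes Y(c)$.

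If $\omega$ is dualizing, (T3) gives (2). Mapping into $N\in\mathcal T_A$ then gives a fiber sequence of spectra
$$\mathrm{HQ}(A;N)\to\mathrm{map}(A\otimes\omega,N)\to\mathrm{map}_{\mathrm{Fun}(P_1,\mathrm{Sp})}(\omega,|N|).$$
Here $\mathrm{HQ}$ is Quillen cohomology, and $|N|(c)=\mathrm{map}(U_c,N)$ is the fiber of $N$ at the unit of colour $c$.

## 3. Cone operads have a dualizing functor

Let $P$ be a cone operad. It is unital, and it is $\Sigma$-cofibrant because permutations act freely on tuples with disjoint images. We prove that $\omega(c)=D(X_c^+)$ is dualizing.

### 3.1 Three elementary lemmas

**Lemma 3.1.** *The map $\mathcal E(d,c)\times X_d\to\mathcal E(d,c)\times X_c$, $(e,y)\mapsto(e,e(y))$, is an open embedding. The collapse maps $e^!\colon X_c^+\to X_d^+$ form a continuous map $\mathcal E(d,c)\times X_c^+\to X_d^+$.*

*Proof.* The same formula on closed cones defines a proper injection, hence an embedding. We show that the image is open.

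Fix $(e,y)$ and choose $t<1$ with $y\in r_t(X_d)$. Then $N=e(r_t\bar X_d)$ is a compact connected neighbourhood of $e(y)$ that misses $e(\Lambda_d)$. For $e'$ near $e$, we still have $e'(y)\in N$ and $N\cap e'(\Lambda_d)=\emptyset$. So $N\cap e'(X_d)=N\cap e'(\bar X_d)$ is nonempty, open and closed in $N$. Thus $N\subset e'(X_d)$.

The collapse map is continuous on this open image, and the preimage of each compact subset of $X_d$ is closed. It is therefore continuous. ∎

**Lemma 3.2 (shrinking).** *Let the multiplicative monoid $(0,1]$ act continuously on a space $Y$. Let $Y'$ be an invariant open subset such that each $y\in Y$ has $ty\in Y'$ for some $t$. Then $Y'\to Y$ is a weak equivalence.*

*Proof.* The open sets $t^{-1}Y'$ increase as $t$ decreases, and they cover $Y$. By compactness, the action deforms any map $(D^m,S^{m-1})\to(Y,Y')$ into $Y'$ through maps of pairs. ∎

We apply this to precomposition with $r_t$. For an open set $W\subset X_c$, put
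$$\Psi_d(W)=\{e\in\mathcal E(d,c):e(0)\in W\}.$$
In particular, $\Psi_d(X_c)=\mathcal E(d,c)$.

**Lemma 3.3.** *Let $b\mapsto g_b$ be a continuous map $B\to\mathcal E(c',c)$, and let $V\subset X_{c'}$ be open. Then*
$$B\times\Psi_d(V)\to\{(b,e)\in B\times\mathcal E(d,c):e(0)\in g_b(V)\},\qquad(b,f)\mapsto(b,g_bf),$$
*is a weak equivalence.*

*Proof.* Consider the subspaces where $f(\bar X_d)\subset V$ and where $e(\bar X_d)\subset g_b(V)$. They are open by Lemma 3.1, so their inclusions are weak equivalences by shrinking. The map restricts to a homeomorphism between them, by (C2) and Lemma 3.1. ∎

### 3.2 The map $\pi^*\omega\to\mathcal F_P$

Let $\alpha\colon(\mathbf c;c)\to(\mathbf d;d)$ be a morphism of $\mathbf{Ib}$ over $f$. It consists of an embedding $a\colon\bar X_c\to\bar X_d$ and embeddings $a_j$ of the cones $\bar X_{d_j}$. The target of $a_j$ is $\bar X_{c_{f(j)}}$ if $f(j)\ne0$, and $\bar X_d$ otherwise. In these two cases, $(\alpha\mu)_j$ equals $a\mu_{f(j)}a_j$ and $a_j$, respectively.

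Define continuous contravariant functors from $\mathbf{Ib}$ to pointed spaces by
$$Y(\mathbf c;c)=X_c^+,\qquad Z(\mathbf c;c)=\Big(\bigsqcup_i\bar X_{c_i}\Big)_+.$$
Here $Y(\alpha)=a^!$. The map $Z(\alpha)$ is $a_j$ on the $j$-th cone if $f(j)\neq0$, and sends that cone to the base point otherwise.

An operation $\mu$ defines a pointed map $\hat\mu\colon Z(\mathbf c;c)\to X_c^+$, and
$$Y(\alpha)\circ\widehat{\alpha\mu}=\hat\mu\circ Z(\alpha).\tag{3}$$
Indeed, if $f(j)\ne0$, both sides restrict on the $j$-th cone to $\mu_{f(j)}a_j$ followed by $\bar X_c\to X_c^+$. If $f(j)=0$, both are constant there, because the images of $a_j$ and $a$ are disjoint.

Let $(Q_m)$ be an $\Omega$-spectrum representing $\mathbb S$. By (3), the maps
$$P\times\mathrm{Map}_*(Y,Q_m)\to P\times\mathrm{Map}_*(Z,Q_m),\qquad(\mu,\phi)\mapsto(\mu,\phi\hat\mu),$$
form a strict map of spectrum objects in infinitesimal bimodules over $P$. By (T1), we obtain a natural transformation $DY\to DZ$ on $\mathrm{Tw}(P)$.

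The functor $DY$ inverts the morphisms $\mu\to0_c$, so $DY\simeq\pi^*\omega$. Cones are contractible, so the natural map $Z\to\pi_0Z=\langle k\rangle$ gives $DZ\simeq\mathcal F_P$. Put
$$G=\mathrm{fib}(\pi^*\omega\to\mathcal F_P).$$
Since $\eta^*\mathcal F_P=0$, we have $\eta^*G\simeq\omega$. It remains to prove that the counit
$$\eta_!\eta^*G\to G\tag{4}$$
is an equivalence.

### 3.3 A stable Fadell–Neuwirth lemma

For configurations in a manifold, forgetting a point is a fibration [FN]. The following substitute is enough for us.

Let $B=P(\mathbf c;c)$, and define $h\colon B\to B$ by $h(\mu)=(\mu_ir_{1/2})_i$. This map is homotopic to the identity. Put
$$Z_\mu=\bigcup_i\mu_i(r_{1/2}\bar X_{c_i})\subset X_c.$$

**Lemma 3.4.** *For the forgetful map $P(d,\mathbf c;c)\to B$, the map from the strict fiber at $h(\mu)$ to the homotopy fiber becomes an equivalence after applying $\Sigma^\infty_+$.*

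*Proof.* Consider the open subsets $E''\subset E'\subset E$ of $B\times\mathcal E(d,c)$ defined by
$$E''=\{e(\bar X_d)\cap Z_\mu=\emptyset\},\qquad E'=\{e(0)\notin Z_\mu\},\qquad E=\{e(0)\ne\mu_i(0)\text{ for all }i\}.$$
Shrinking all cones at once shows that $E''\subset E$ and $P(d,\mathbf c;c)\subset E$ are weak equivalences.

The map $E''\to P(d,\mathbf c;c)$ given by $(\mu,e)\mapsto(h(\mu),e)$ is homotopic in $E$ to the inclusion. It is therefore a weak equivalence. It covers $h$ and identifies strict fibers. Shrinking $e$ alone shows that $E''\subset E'$ is a weak equivalence, both globally and on each fiber. So it suffices to prove the assertion for $E'\to B$ at $\mu$.

Let $N_i=\{e(0)\in\mu_i(X_{c_i})\}$. These sets are disjoint, and they are open by Lemma 3.1. Together with $E'$, they cover $B\times\mathcal E(d,c)$. Hence
$$\begin{array}{ccc}\bigsqcup_i(N_i\cap E')&\longrightarrow&E'\\ \downarrow&&\downarrow\\ \bigsqcup_iN_i&\longrightarrow&B\times\mathcal E(d,c)\end{array}$$
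is a homotopy pushout. So are its square of strict fibers and its square of homotopy fibers at $\mu$.

Lemma 3.3 gives weak equivalences over $B$
$$B\times\Psi_d(X_{c_i})\to N_i,\qquad B\times\Psi_d(X_{c_i}\setminus r_{1/2}\bar X_{c_i})\to N_i\cap E'.$$
By the same lemma, they are weak equivalences on strict fibers. Thus strict and homotopy fibers agree at the three corners other than $E'$. A map of pushout squares of spectra that is an equivalence at three corners is an equivalence at the fourth. ∎

### 3.4 Proof that (4) is an equivalence

Every object of $\mathrm{Tw}(P)$ is equivalent to one of the form $\nu=h(\mu)$. Fix such a $\nu$, and put $W=X_c\setminus Z_\mu$.

Let $\mathcal U$ be the set of all $e\in\mathcal E(d_e,c)$, for all colours $d_e$, such that $e(\bar X_{d_e})\subset W$. Write $V_e=e(X_{d_e})$. Preorder $\mathcal U$ by declaring $e\le e'$ if $e=e'$ or $e(\bar X_{d_e})\subset V_{e'}$. Axioms (C1) and (C3) imply:

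$(*)$ For each $x\in W$, the preorder $\{e:x\in V_e\}$ is nonempty and downward directed, hence weakly contractible.

By (C2), the assignments $e\mapsto0_{d_e}$ and $(e\le e')\mapsto(e')^{-1}e$ define a functor $\mathcal U\to\mathrm{Tw}(P)$. The operations $(e,\nu)\in P(d_e,\mathbf c;c)$ define a strictly commuting cocone with vertex $\nu$.

We show that both sides of (4) send this cocone to a colimit diagram. This suffices, because (4) is an equivalence on nullary operations.

**The source.** The category $\mathrm{Fun}(P_1,\mathrm{Sp})$ is generated under colimits and shifts by corepresentable functors. It is therefore enough to treat the functors $\Sigma^\infty_+\mathrm{Map}(0_d,-)$.

By $(*)$ and the Seifert–van Kampen theorem [HA, Theorem A.3.1], the space $\Psi_d(W)$ is the homotopy colimit of its open subsets $\Psi_d(V_e)$. By Lemma 3.3, composition with $e$ gives weak equivalences $\mathcal E(d,d_e)\to\Psi_d(V_e)$, natural in $e$. Thus the composite
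$$\operatorname*{hocolim}_{e\in\mathcal U}\mathcal E(d,d_e)\to\{f\in\mathcal E(d,c):f(\bar X_d)\cap Z_\mu=\emptyset\}\subset\Psi_d(W)$$
is a weak equivalence. The inclusion is also one, by shrinking.

The middle space is the strict fiber in Lemma 3.4. By that lemma and (T1), its suspension spectrum is $\Sigma^\infty_+\mathrm{Map}(0_d,\nu)$, as required.

**The target.** On the cocone, $G$ is the dual of the mapping cone of $Z\to Y$. The map $\hat\nu$ is a cofibration, since each $\mu_i(r_{1/2}\bar X_{c_i})$ has an outer collar. Its quotient is $W^+$. So $G$ sends the cocone to the maps $D(V_e^+)\to D(W^+)$ induced by collapse.

For an open set $V\subset W$, let $\Gamma_c(V;\mathbb S)$ be the compactly supported sections of the constant sheaf of spectra. This is the reduced sheaf cohomology of $V^+$, and extension by zero corresponds to collapse. The spaces $V_e^+$ and $W^+$ are compact, metrizable and homotopy equivalent to finite complexes. So for them $\Gamma_c(V;\mathbb S)\simeq D(V^+)$, naturally.

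The functor $V\mapsto\Gamma_c(V;\mathbb S)$ is a cosheaf [HA, §5.5.5]. It therefore extends to a colimit-preserving functor on sheaves of spaces on $W$. By $(*)$, the map of sheaves $\operatorname{colim}_eV_e\to W$ is an equivalence on stalks. Stalks detect equivalences because $W$ is metrizable and finite-dimensional [HTT, §§7.2.1, 7.2.3]. Hence
$$\operatorname*{colim}_{e\in\mathcal U}D(V_e^+)\simeq D(W^+).$$
This proves that $\omega$ is dualizing. ∎

## 4. Tangential structures and examples

A map $f\colon Q\to P$ of unital operads *adds a tangential structure* if:

* (i) the functors $(Q_1)_{/c}\to(P_1)_{/fc}$ are equivalences;
* (ii) the maps $Q(\mathbf c;c)\to P(f\mathbf c;fc)\times^h_{\prod_i P(fc_i;fc)}\prod_iQ(c_i;c)$ are equivalences.

For example, any right fibration $\mathcal B\to P_1$ gives such a map, by the construction $P^\otimes\times_{P_1^{\amalg}}\mathcal B^{\amalg}$ used in [HA, §5.4.2].

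**Proposition 4.1.** *If $f$ adds a tangential structure and $\omega$ is dualizing for $P$, then $f^*\omega$ is dualizing for $Q$.*

*Proof.* We have $f^*\mathcal F_P\simeq\mathcal F_Q$ and $f^*\pi^*\simeq\pi^*f^*$. It suffices to show that the canonical map $\eta_!f^*\to f^*\eta_!$ is an equivalence.

At $\mu\in Q(\mathbf c;c)$, the Kan extension is a colimit over $Q_1\times_{\mathrm{Tw}(Q)}\mathrm{Tw}(Q)_{/\mu}$. By (T1), this is a right fibration over $(Q_1)_{/c}$. Its fiber at $g\colon d\to c$ is the homotopy fiber of
$$Q(d,\mathbf c;c)\to Q(d;c)\times Q(\mathbf c;c)$$
at $(g,\mu)$. The same description holds for $P$ and $f\mu$. The bases agree by (i), and the fibers agree by (ii). So $f$ induces an equivalence of the indexing categories. ∎

Together with §3 and §2.2, this completes the proof of Theorem A. In the following examples, (C1)–(C3) are immediate.

**Framed discs.** Take the unit $n$-ball and the embeddings $x\mapsto\lambda gx+v$, with $g$ in a closed subgroup $G\subset O(n)$. This gives $E_n\rtimes G$. Here $\omega$ is the local system $\mathbb S^{-V}$ on $BG$, where $V$ is the standard representation. For $G=1$ we recover (1).

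**Manifolds.** Taking all topological embeddings of the ball gives Lurie's operad $\mathrm{BTop}(n)^\otimes$. Proposition 4.1 covers the operad $E_B$ for every $\xi\colon B\to\mathrm{BTop}(n)$, with $\omega=\mathbb S^{-\xi}$. This includes the operad of little discs in any topological manifold.

**Swiss-cheese operads** (the unital version of [V]). Take a ball $\mathfrak c$ and a half-ball $\mathfrak o$ of dimension $n\geq 1$. Use all embeddings $x\mapsto\lambda x+v$, with $\lambda>0$, that restrict to open embeddings of the open cones.

Then $P_1$ is the category $\mathfrak c\to\mathfrak o$. We have $\omega(\mathfrak c)=\mathbb S^{-n}$, and $\omega(\mathfrak o)=0$ because $X_{\mathfrak o}^+$ is contractible. Hence $\omega[n]$ is the cofiber of $\Sigma^\infty_+P_1(\mathfrak o,-)\to\Sigma^\infty_+P_1(\mathfrak c,-)$. By (2), $L_A[n]$ is the total cofiber of
$$\begin{array}{ccc}U_{\mathfrak o}&\longrightarrow&U_{\mathfrak c}\\ \downarrow&&\downarrow\\ \Sigma^\infty_+(A_{\mathfrak o}\to A)&\longrightarrow&L_{A^e}.\end{array}$$
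Here $A_{\mathfrak o}$ is the submodule of $A$ concentrated in the colour $\mathfrak o$.

**Defects.** Take a plain $n$-ball $\mathfrak b$ and an $n$-ball $\mathfrak d$ with a marked $m$-plane through its centre, where $m<n$. Use the embeddings $x\mapsto\lambda x+v$ that preserve and reflect the marking on open balls.

Then $\omega$ is constant with value $\mathbb S^{-n}$, and $P(\mathfrak b;\mathfrak d)\simeq S^{n-m-1}$. The terminal functor on $P_1$ is the pushout of
$$P_1(\mathfrak b,-)\leftarrow S^{n-m-1}\times P_1(\mathfrak d,-)\to P_1(\mathfrak d,-).$$
So (2) becomes a cofiber sequence
$$U_{\mathfrak b}\sqcup_{S^{n-m-1}_+\otimes U_{\mathfrak d}}U_{\mathfrak d}\longrightarrow L_{A^e}\longrightarrow L_A[n].$$

**Singular spaces.** Take the cones on all finite simplicial complexes, with all embeddings allowed by the definition. Axiom (C3) holds because every point of a polyhedron has a conical neighbourhood. The same applies to stratified polyhedra and stratum-preserving embeddings.

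## 5. Proof of Theorem B

The implication (a)⇒(b) follows from (T3), and (b)⇒(c) is trivial. We prove (c)⇒(a)⇒(d)⇒(a).

### 5.1 Additive functors

For $\mu\in P(k)$ and $1\le i\le k$, the equality $\mu=\mu\circ_i\mathrm{id}$ gives a morphism $\iota_i\colon\mathrm{id}\to\mu$ in $\mathrm{Tw}(P)$. Call a functor $G\colon\mathrm{Tw}(P)\to\mathrm{Sp}$ *additive* if
$$(\iota_1,\dots,\iota_k)\colon G(\mathrm{id})^{\oplus k}\to G(\mu)$$
is an equivalence for all $k\ge0$ and all $\mu$. The functors $T\otimes\mathcal F_P$ are additive.

By (T1), $K(\mu)=\mathrm{cofib}(\Sigma^\infty_+C_\mu\to\mathbb S)$. Label the inputs of $P(k+1)$ by $0,\dots,k$, so that $\partial$ forgets input $0$. Define
$$\delta_i\colon P(k)\times P(2)\to P(k+1),\qquad\delta_i(\mu,b)=\mu\circ_ib,$$
where the inputs of $b$ receive the labels $0$ and $i$. Then $\partial\delta_i(\mu,b)=\mu\circ_i\partial b$, and $K(\iota_i)$ is induced by $\delta_i(\mu,-)$ on homotopy fibers.

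**Lemma 5.1.** *If $K$ is additive, then $P$ is reduced and $K\simeq K(\mathrm{id})\otimes\mathcal F_P$.*

*Proof.* The case $k=0$ says that $C_{\mu_0}\simeq P(1)$ is acyclic. A connected simplicial monoid has abelian fundamental group, so $P(1)$ is contractible.

Let $\mu$ have arity $k$, and consider the natural map
$$\mathrm{Map}(\mu,\mathrm{id})\to\mathrm{Fin}_*(\langle1\rangle,\langle k\rangle)=\langle k\rangle.$$
By (T1), its fibers over nonzero elements are contractible. Composition identifies its fiber over $0$ with $\mathrm{Map}(\mu,\mu_0)\times\mathrm{Map}(\mu_0,\mathrm{id})\simeq P(2)$. Mapping into $T'=K(\mathrm{id})$ therefore gives a fiber sequence
$$T'\otimes\mathcal F_P\to\mathrm{id}_*T'\to(\mu_0)_*\big((T')^{P(2)}\big),$$
as in [H2, §6.3]. Lower stars denote right Kan extension from a point.

Since $K(\mu_0)=0$, the unit $K\to\mathrm{id}_*T'$ lifts to a map $K\to T'\otimes\mathcal F_P$. This map is an equivalence at $\mathrm{id}$, as one sees by evaluating at the identity morphism. Both functors are additive, so it is an equivalence everywhere. ∎

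### 5.2 (c) implies (a)

The free algebra on a point $x$ is $A=\bigsqcup_kP(k)/\Sigma_k$. Its modules are spaces with an action of the enveloping monoid $U=\bigsqcup_kP(1+k)/\Sigma_k$. Thus $\mathcal T_A\simeq\mathrm{Fun}(\mathcal D,\mathrm{Sp})$, where $\mathcal D$ is the $\infty$-category of elements of the $U$-space $A$. The space $\mathrm{Map}_{\mathcal D}(a,b)$ is the homotopy fiber of $u\mapsto ua$ at $b$.

In this description, $L_{A^e}$ is the constant functor $\mathbb S$, and
$$\Sigma^\infty_+(\eta_A)\simeq\Sigma^\infty_+\mathrm{Map}_{\mathcal D}([\mu_0],-),\qquad L_A\simeq\Sigma^\infty_+\mathrm{Map}_{\mathcal D}(x,-).$$
The last formula holds because $A$ is free, so $L_A$ corepresents evaluation at $x$.

For $k\geq1$, the map $u\mapsto ux$ restricts to the $k$-sheeted covering $P(k)/\Sigma_{k-1}\to P(k)/\Sigma_k$. Its fiber over $[\mu]$ consists of $u_1,\dots,u_k$, where $u_i$ is $\mu$ with its $i$-th input distinguished. For $k=0$ the fiber is empty. So for $M=T\otimes L_A$ we have $M(x)\simeq T$, and
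$$(u_1,\dots,u_k)\colon M(x)^{\oplus k}\to M([\mu])\tag{5}$$
is an equivalence. By (c), both assertions also hold for $M=K_A$.

The map $u\mapsto u[\mu_0]$ is the quotient of $\partial$ by free $\Sigma_k$-actions. Hence $K_A([\mu])\simeq K(\mu)$. Left multiplication by $u_i$ on $P(2)\subset U$ is induced by $\delta_i(\mu,-)$. So (5) for $K_A$ is the additivity map of $K$.

Thus $K$ is additive and $K(\mathrm{id})\simeq T$. Lemma 5.1 gives (a).

### 5.3 Additivity and the homology operad

Suppose that $P$ is reduced, $P(2)\ne\emptyset$ and $k\ge1$. Since $P(1)$ is contractible, $\delta_i$ is a map over $P(k)$ up to a canonical homotopy. The maps $\delta_i$ therefore give a map of local systems of spectra on $P(k)$,
$$\kappa\colon K(\mathrm{id})^{\oplus k}\to K|_{P(k)},$$
with constant source. Its value at $\mu$ is the additivity map.

Let $R$ be a field or $\mathbb Z$. Put $H(k)=H_*(P(k);R)$ and $V=\tilde H_*(P(2);R)$, and assume that $H(2)$ is free.

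The colimit of the target of $\kappa$ is the cofiber of $\Sigma^\infty_+\partial$. The map $\partial$ has a homotopy section $\delta_1(-,b)$. Hence, up to a shift, the map on homology induced by $\operatorname{colim}\kappa$ is
$$(\delta_1,\dots,\delta_k)_*\colon\bigoplus_{i=1}^kH(k)\otimes V\longrightarrow\ker\big(\partial_*\colon H(k+1)\to H(k)\big).\tag{6}$$
If $K$ is additive, then (6) is an isomorphism. In that case the $\delta_i$ are jointly surjective on homology, so the operad $H$ is generated in arities at most two.

Let $\tau$ be the involution of $P(2)$. Let $p_{ab}\colon P(k+1)\to P(2)$ retain the inputs $a,b$, in this order, and insert $\mu_0$ elsewhere. Because $P$ is reduced,
$$p_{0i}\delta_i\simeq\mathrm{pr}_2,\qquad p_{0j}\delta_i\simeq p_{ij}\delta_i\simeq p_{ij}\mathrm{pr}_1\quad(j\ne0,i).\tag{7}$$

The key step is that additivity forces a form of Arnold's relation [Ar], and this relation leaves room for only one cohomology class.

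**Lemma 5.2.** *Suppose that $K$ is additive and $P(2)\neq\emptyset$. For every field $R$, the total dimension of $\tilde H^*(P(2);R)$ is at most one. If it is nonzero in degree $n-1$, then $\tau$ acts on it by $(-1)^n$.*

*Proof.* Take homogeneous classes $w,w'\in H^*(P(2);R)$, and write $w_{ab}=p_{ab}^*w$. In $H^*(P(3);R)$ consider
$$z=(w_{10}-w_{12})(w'_{20}-w'_{21}).$$
By (7), $\delta_1^*$ kills the second factor and $\delta_2^*$ kills the first. These two maps are jointly injective, so $z=0$.

Pull back along the third composition $P(2)\times P(2)\to P(3)$, given by $(a,b)\mapsto a(b(x_1,x_2),x_0)$. The cohomology cross product is injective over a field, so
$$(w\otimes1-1\otimes w)(w'\otimes1-1\otimes\tau w')=0$$
in $H^*(P(2))^{\otimes2}$. Project both factors to $\tilde H^*=H^*/R\cdot1$. This gives
$$w\otimes\tau w'=-(-1)^{|w||w'|}\,w'\otimes w.$$
If $w$ and $w'$ are nonzero in $\tilde H^*$, both sides are nonzero pure tensors. So $w$ and $w'$ are proportional. Taking $w'=w$ gives the sign. ∎

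### 5.4 (a) implies (d)

By (a), $K$ is additive. So $P$ is reduced, and
$$T\simeq\mathrm{cofib}(\Sigma^\infty_+P(2)\to\mathbb S).$$
If $P(2)=\emptyset$, then $P(k)=\emptyset$ for all $k\ge2$, and (d) holds with $n=0$. Assume from now on that $P(2)\neq\emptyset$.

The monodromy is trivial because $\kappa$ is an equivalence with constant source.

The groups $\tilde H_j(P(2);\mathbb Z)=H_{j+1}(T;\mathbb Z)$ are finitely generated. They are not all zero, since $T$ is connective and nonzero. Any $p$-torsion would contribute two dimensions over $\mathbb F_p$, contradicting Lemma 5.2.

Lemma 5.2 for $\mathbb Q$ now shows that $P(2)$ has the integral homology of $S^{n-1}$ for some $n\ge1$. It also shows that $\tau$ acts on reduced homology by $(-1)^n$. Hence $T\simeq\mathbb S^n$.

Take $R=\mathbb Z$. If $n=1$, then $\tau$ exchanges the two components. If $n\ge2$, the generator in degree $n-1$ is primitive for degree reasons. In both cases,
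$$H_*(P(2))\cong H_*(E_n(2))\quad\text{as coalgebras with involution.}\tag{8}$$
We show that this coalgebra with involution determines the whole homology operad.

For a space $Y$ with involution $\tau$, let $\Gamma_Y(k)\cong Y^{\binom k2}$ be the space of families $(y_{ab})_{a\ne b}$ with $y_{ba}=\tau y_{ab}$. These spaces form the "choose-two" operad; compare [S]. The coordinate $(y\circ_iy')_{ab}$ is $y'_{ab}$ if $a$ and $b$ are both inputs of $y'$. Otherwise it is $y_{\bar a\bar b}$, where the bar replaces inputs of $y'$ by $i$.

Composition in $\Gamma_Y$ uses only diagonals, projections and $\tau$. So, when $H_*(Y)$ is free, the operad $H_*(\Gamma_Y)$ depends only on the coalgebra $H_*(Y)$ with its involution.

Since $P$ is reduced, the maps $p_{ab}$ define a map $P\to\Gamma_{P(2)}$ of operads in the homotopy category. We claim that it is injective on homology.

Suppose that $y\in H(k+1)$ is killed by all the maps
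$$(\partial,p_{0j})_*\colon H(k+1)\to H(k)\otimes H(2),\qquad1\le j\le k.$$
Then $\partial_*y=0$. By (6), $y=\sum_i\delta_{i*}y_i$ with $y_i\in H(k)\otimes V$. By (7), the map $(\partial,p_{0j})\delta_i$ is homotopic to the identity if $i=j$, and factors through $\mathrm{pr}_1$ otherwise. Thus $y_j=(\partial,p_{0j})_*y=0$ for every $j$.

It follows that $H(k+1)$ embeds in $H(k)\otimes H(2)^{\otimes k}$. Since $H(2)$ is free, the claim follows by induction on $k$.

So $H_*(P)$ is the suboperad of $H_*(\Gamma_{P(2)})$ generated by arities at most two. The same holds for $E_n$, which satisfies (a) by Theorem A. Now (8) gives $H_*(P)\cong H_*(E_n)$.

### 5.5 (d) implies (a)

The monoid $P(1)$ is acyclic, hence contractible. If $n=0$, then $P(k)$ is empty for $k\ge2$, and $K$ is plainly additive. Suppose that $n\ge1$.

The map (6), including the subgroup $V=\ker(\partial_*\colon H(2)\to H(1))$, is determined by the graded operad. The choice of a generator of $H(0)$ only changes the sign of $\partial_*$. Since (6) is an isomorphism for $E_n$, it is an isomorphism for $P$. Therefore the local system $M=\mathrm{cofib}(\kappa)$ has acyclic colimit.

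Suppose that $M_\mu\ne0$. This spectrum is connective, so there is a least $j$ with $J=H_j(M_\mu;\mathbb Z)\ne0$. Let $I$ be the augmentation ideal of $\mathbb Z[\pi_1(P(k),\mu)]$. The $j$-th homology of the colimit over the component of $\mu$ is $J/IJ$. Hence $J=IJ$.

On the other hand, there is an exact sequence of $\pi_1$-modules
$$\tilde H_{j-1}(C_\mu)\to J\to H_{j-1}(K(\mathrm{id}))^{\oplus k}.$$
Both outer modules have trivial action, so $I^2J=0$. Thus $J=0$, a contradiction.

So $K$ is additive. The spectrum $K(\mathrm{id})$ is connective and has the homology of $\mathbb S^n$, so it is equivalent to $\mathbb S^n$. Lemma 5.1 gives (a). This proves Theorem B. ∎

### 5.6 A consequence, and sharpness

**Corollary 5.3.** *A reduced operad has a dualizing functor if and only if it satisfies (d) with $T=\mathbb S^n$ for some $n\geq0$. The dualizing functor is then $\mathbb S^{-n}$.*

*Proof.* For a reduced operad, a dualizing functor is a spectrum $\omega$ with $\omega\otimes K\simeq\mathcal F_P$. Evaluating at $\mathrm{id}$ shows that $\omega$ is invertible, hence a sphere. Now apply Theorem B. ∎

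The homology isomorphism in (d) cannot be strengthened to an equivalence $P\simeq E_n$. Let $n\geq1$, let $Y$ be an acyclic noncontractible Kan complex, and give $Y\times Y$ the swap involution. The projection $E_n\times\Gamma_{Y\times Y}\to E_n$ is a homology isomorphism in every arity and on every fiber $C_\mu$. Its source therefore satisfies (d). However, its fundamental groups in arity two are nonabelian, so it is not equivalent to $E_n$.
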